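\documentclass[prl,floatfix,twocolumn]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\ketbra}[1]{\vert #1 \rangle\langle #1 \vert}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Db}{\overline{D}}

\begin{document}
\title{Converting Coherence to Discord without Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An incoherent operation cannot create more quantum discord than the coherence it consumes. The standard protocol that attains this limit does so by creating entanglement, and Ma \emph{et al.} asked whether a separable output can attain it. We show that, with one blank qubit added to the system, a single fixed incoherent unitary converts the relative entropy of coherence of every state into exactly the same amount of discord of a separable state. The equality holds for generalized and collective measurements, and extends to multipartite and correlated inputs, whose entanglement is left unchanged. With more blank qubits, separable outputs approach the limit for every lower semicontinuous contractive distance. The blank qubit cannot be dispensed with in general. We also replace the coherence bound on discord in the one-clean-qubit model (DQC1) by a sharp one.
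\end{abstract}

\maketitle

\textit{Introduction} -- A single quantum system can be nonclassical by being in a superposition, a property quantified by the resource theory of coherence \cite{plenio,review}. A composite system can also be nonclassical through its correlations. These include entanglement and the more general quantum discord, which separable states can carry \cite{OZ,HV}. The two kinds of nonclassicality are linked by conversion laws. Streltsov \emph{et al.} showed that the coherence of a system limits the entanglement that incoherent operations can generate from it \cite{streltsov}. Ma, Yadin, Girolami, Vedral and Gu proved that it limits the discord too, and that the discord produced is at most the coherence consumed in the subsystems \cite{ma}.

The bounds of Ref.~\cite{ma} are known to be tight because a controlled-NOT gate turns all the coherence into entanglement, which is itself a lower bound on discord. The same gate underlies the later lossless conversion cycle and its optical realization \cite{wu}. This leaves unclear whether discord beyond entanglement can hold all of the converted resource. Ma \emph{et al.} left open whether their bound can be saturated with a separable output. Subsequent works treated other quantifiers \cite{yu}, further upper bounds \cite{jin}, and discord with respect to a fixed basis \cite{yadin}. Closest to ours, Goswami and Panigrahi observed that, for an ensemble of unitaries that erases the coherence of a state, a receiver confined to the reference basis loses an amount of information equal to that coherence \cite{goswami}. Discord, however, is a minimum over all measurements, so this gives only an upper bound. In the other direction, some separable states have discord close to the logarithm of the local dimension \cite{piani,dallarno}. They yield an approximate conversion of the maximally coherent state.

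Here we answer the question for all inputs at once. We construct an incoherent unitary that creates no entanglement and converts coherence to discord with no loss (Results 1 and 2). We then extend the conversion, in a limit, to general distance-based measures (Result 3). The exact protocol needs one blank qubit on the side of the system, and we bound what is lost without it (Result 4). Finally, we apply these ideas to deterministic quantum computation with one qubit (Result 5).

\textit{Coherence and discord} -- We first fix the definitions. All systems are finite dimensional, $\log$ is in base two, and $S$ is the von Neumann entropy. Each system has a reference basis $\{\ket i\}$, and $\Phi$ denotes dephasing in that basis. The diagonal states form the incoherent set $\mathcal I$, and incoherent operations preserve it. The states that are diagonal in some product basis form the classically correlated set $\mathcal C$. For a pseudo-distance $\delta$ that contracts under channels, let
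\[
C^\delta(\rho)=\inf_{\sigma\in\mathcal I}\delta(\rho,\sigma),\qquad
D^\delta(\rho)=\inf_{\sigma\in\mathcal C}\delta(\rho,\sigma).
\]
For the relative entropy these become $C(\rho)=S(\Phi\rho)-S(\rho)$ \cite{plenio} and $D(\rho)=\min_\Pi S(\Pi\rho)-S(\rho)$ \cite{modi}, where $\Pi$ is the dephasing in an arbitrary product basis. The one-sided coherence is $C_{B|A}(\rho_{AB})=S(\Phi_A\rho_{AB})-S(\rho_{AB})$ \cite{chitambar}. It does not increase under $A$-incoherent operations, which are those that preserve its zero set.

Let $I(\rho)=\sum_jS(\rho_{A_j})-S(\rho)$ be the total correlation. The global discord is $\Db(\rho)=\min_\Pi[I(\rho)-I(\Pi\rho)]$ \cite{global}. The asymmetric discord is $\Db_{B|A}=\min_Z S(B|Z)-S(B|A)$, where $Z$ is the outcome of a measurement of $A$ in some basis \cite{OZ,HV}. We write $\Db^{\,*}_{B|A}$ when all generalized measurements (POVMs) are allowed. For bipartite states, the definitions and data processing give $\Db_{B|A}\le C_{B|A}$ and
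\begin{equation}\label{chain}
\Db^{\,*}_{B|A}\le\Db_{B|A}\le\Db\le D\le C .
\end{equation}
With $\Delta C$ the decrease in the coherence of a subsystem, the three results of Ref.~\cite{ma} read
\begin{align}
D^\delta(\Lambda(\rho_A\otimes\tau_B))&\le C^\delta(\rho_A),\label{b1}\\
\Db(\Lambda(\otimes_j\rho_{A_j}))&\le\textstyle\sum_j\Delta C(\rho_{A_j}),\label{b2}\\
\Db_{B|A}(\Lambda(\rho_A\otimes\rho_B))&\le\Delta C(\rho_A).\label{b3}
\end{align}
Here $\tau_B\in\mathcal I$, and $\Lambda$ is incoherent in Eqs.~\eqref{b1} and \eqref{b2} and $A$-incoherent in Eq.~\eqref{b3}.

Isolated separable examples saturating Eq.~\eqref{b1} can be read off from the formula for $D$ on Bell-diagonal states \cite{modi}. One applies a controlled-NOT to $\frac14(\id+c\sigma_x)\otimes(\id+c\sigma_z)$ with $0<c\le\sqrt2-1$. Such inputs hold less than $0.13$ bits of coherence. To treat arbitrary inputs we need a different operation.

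\textit{Lossless conversion} -- Let $A$ have dimension $d$. We add to it a blank register $K$ of dimension $m=2^r\ge2$ and write $A'=AK$. The choice $m=2$ suffices everywhere except in Result 3. The ancilla is a maximally mixed register $X$, whose $|X|$ basis states $x$ we call flags. Each flag assigns to each level $i$ of $A$ a phase factor $\zeta_i(x)$ and a label $k_i(x)\in\{0,1\}^r$. With $\av$ the uniform average over flags, we require two properties:

(a) The labels are uniform, pairwise independent, and jointly independent of the phases.

(b) $\av[\zeta_i\bar\zeta_j\zeta_{i'}\bar\zeta_{j'}]=0$ unless $(i,i')$ is a permutation of $(j,j')$. In particular, $\av[\zeta_i\bar\zeta_j]=\delta_{ij}$.

Independent labels and independent cube roots of unity satisfy both. The Supplemental Material gives a choice with $|X|\le 8d^3$ for $m=2$.

We apply the incoherent unitary
\begin{equation}\label{W}
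\ket{i,k}\ket x\mapsto\zeta_i(x)\ket{i,k\oplus k_i(x)}\ket x
\end{equation}
to $\rho_A\otimes\ketbra0_K\otimes\id_X/|X|$. The output is
\begin{equation}\label{enc}
\mathcal E_m(\rho_A)=\frac1{|X|}\sum_xV_x\rho_AV_x^\dagger\otimes\ketbra x ,
\end{equation}
where $V_x\ket i=\zeta_i(x)\ket{i,k_i(x)}$. This state is separable between $A'$ and $X$. Its marginal on $A'$ is $\Phi(\rho_A)\otimes\id/m$, so all the coherence of the system is consumed.

The phases and the labels play different roles. The phases turn coherence into correlations with $X$. The labels reward an observer of $A'$ for measuring in the reference basis, which reveals $\log m$ bits about $x$ but destroys all phase information. We will see that no other measurement does better. The proof rests on the following inequality for Schatten norms, derived in the Supplemental Material.

{\it Lemma -- For all matrices $G_{ik}$ of a common size and all $2\le p\le4$,
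\begin{equation}\label{lemma}
m\,\av\Big\|\sum_i\zeta_i\,G_{ik_i}\Big\|_p^p\le\Big(\sum_{i,k}\|G_{ik}\|_p^2\Big)^{p/2},
\end{equation}
with equality at $p=2$.}

We allow $A$ to be initially correlated with a system $B$, whose holder also keeps the flag.

{\it Result 1 -- For every state $\rho_{AB}$, the output $\omega=(\mathcal E_m\otimes\mathrm{id}_B)(\rho_{AB})$ satisfies
\begin{equation}\label{res1}
\Db^{\,*}_{BX|A'}(\omega)=\Db_{BX|A'}(\omega)=C_{B|A}(\rho_{AB}).
\end{equation}
In particular, for every $\rho_A$ the separable state $\mathcal E_m(\rho_A)$ has
\begin{equation}\label{res1b}
\Db^{\,*}_{X|A'}=\Db_{X|A'}=\Db=D=C(\rho_A)=\Delta C(\rho_A).
\end{equation}}

{\it Proof --} Write $\rho_{AB}=\sum_{ij}\ket i\bra j\otimes M_iM_j^\dagger$, with $M_i=(\bra i\otimes\id)\rho_{AB}^{1/2}$. Put $M_iM_i^\dagger=p_i\rho_i$, with $\rho_i$ normalized states of $B$. Refining a POVM on $A'$ cannot increase $S(BX|Z)$, so we may assume that its elements have rank one. Fix an element $\ketbra v$ that occurs with nonzero probability, and define
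\[
v_{ik}=\langle v|i,k\rangle,\quad t_i=\frac{p_i}m\sum_k|v_{ik}|^2,\quad y=\sum_it_i .
\]
Given the flag $x$, this outcome leaves $B$ in the unnormalized state $Y_x=G_xG_x^\dagger$, where $G_x=\sum_i\zeta_iv_{ik_i}M_i$. The probability of the outcome is $\av\,\tr Y_x=y$. The Lemma, with $G_{ik}=v_{ik}M_i$ and $p=2\alpha$, gives
\[
\av\,\tr Y_x^\alpha\le m^{\alpha-1}\Big(\sum_it_i\|\rho_i\|_\alpha\Big)^\alpha,\qquad1\le\alpha\le2 .
\]
The two sides agree at $\alpha=1$, so their right derivatives there obey the same inequality:
\[
\av\,\tr[Y_x\log Y_x]\le y\log(my)-\sum_it_iS(\rho_i).
\]
The conditional state of $BX$ is $\omega_v=\av[Y_x\otimes\ketbra x]/y$. Hence
\begin{align*}
yS(\omega_v)&=y\log(|X|y)-\av\,\tr[Y_x\log Y_x]\\
&\ge y\log(|X|/m)+\textstyle\sum_it_iS(\rho_i).
\end{align*}
Summed over the POVM elements, $t_i$ adds up to $p_i$ and $y$ to one. Therefore
\begin{equation}\label{cond}
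S(BX|Z)\ge\log(|X|/m)+\sum_ip_iS(\rho_i).
\end{equation}
Before the measurement, $S(\omega)=\log|X|+S(\rho_{AB})$ and $S(\omega_{A'})=H(\{p_i\})+\log m$, with $H$ the Shannon entropy. Subtracting $S(BX|A')$ from Eq.~\eqref{cond}, we find
\[
\Db^{\,*}_{BX|A'}(\omega)\ge H(\{p_i\})+\sum_ip_iS(\rho_i)-S(\rho_{AB}),
\]
and the right-hand side is $C_{B|A}(\rho_{AB})$. Conversely, $\Phi(V_x\,\cdot\,V_x^\dagger)=V_x\Phi(\cdot)V_x^\dagger$ implies $\Db_{BX|A'}(\omega)\le C_{BX|A'}(\omega)=C_{B|A}(\rho_{AB})$. This proves Eq.~\eqref{res1}. The same identity gives $C(\mathcal E_m(\rho_A))=C(\rho_A)$, so Eq.~\eqref{res1b} follows from Eq.~\eqref{chain} with $B$ trivial. Q.E.D.

Since $\rho_A\otimes\ketbra0$ has the same coherence as $\rho_A$, a separable output saturates Eq.~\eqref{b3}, and Eq.~\eqref{b1} for the relative entropy. If the input occupies at most half of the reference levels of its system, the empty levels can serve as the blank qubit, and nothing has to be added.

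As an example, take $\ket+=(\ket0+\ket1)/\sqrt2$. Twelve flags $x=(k,l,j)$, with $k,l\in\{0,1\}$ and $j\in\{0,1,2\}$, satisfy (a) and (b), and give the states
\begin{equation}\label{twelve}
V_x\ket+=\frac{\ket{0,k}+e^{2\pi\mathrm ij/3}\ket{1,l}}{\sqrt2}.
\end{equation}
Their flagged mixture is separable and has exactly one bit of discord, as much as the Bell state that a controlled-NOT would produce. For flagged ensembles, discord is the gap between the Holevo and the accessible information \cite{yao}. In those terms, the ensemble $\{V_x\rho_AV_x^\dagger\}$ with $m=2$ has Holevo information $1+C(\rho_A)$, while its accessible information is one bit for every $\rho_A$.

For correlated inputs, no $A$-incoherent operation can produce more discord than Eq.~\eqref{res1}, by the monotonicity of $C_{B|A}$. Yet $\omega$ can be prepared from $\rho_{AB}$ by local operations and shared randomness, and communicating $x$ undoes the preparation. The largest possible discord is thus reached with every entanglement measure unchanged.

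The conversion also works for many parties, and it survives joint measurements.

{\it Result 2 -- Let $\rho$ be any state of $A_1\ldots A_n$. Apply $\mathcal E_m$ to each subsystem with independent flags, and regard $X=X_1\ldots X_n$ as one further subsystem. The output $\omega$ satisfies
\begin{equation}\label{res2}
\Db^{\,*}_{X|A_1'\ldots A_n'}(\omega)=\Db(\omega)=D(\omega)=C(\rho),
\end{equation}
where $\Db$ and $D$ refer to all $n+1$ subsystems.}

{\it Proof --} The isometries $\otimes_jV_{x_j}$ have the same form as $V_x$, with multi-indices $i$ and $k$. Their labels are uniform and independent of their phases, and $\av[\zeta_i\bar\zeta_j]=\delta_{ij}$. They obey the Lemma with $m^n$ in place of $m$ (see the Supplemental Material). The proof of Result 1 uses nothing else, so the first quantity in Eq.~\eqref{res2} equals $C(\rho)$. Next,
\[
I(\omega)=I(A_1'\ldots A_n':X)+I(\omega_{A_1'\ldots A_n'}).
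\]
Any product dephasing lowers the first term by at least $\Db^{\,*}_{X|A_1'\ldots A_n'}(\omega)$ and does not raise the second. Thus $C(\rho)\le\Db(\omega)\le D(\omega)\le C(\omega)=C(\rho)$. Q.E.D.

For a product input, $\omega$ is fully separable and all its single-party marginals are incoherent, so it saturates Eq.~\eqref{b2}. The choice $\rho=\rho_A^{\otimes n}$, together with Eq.~\eqref{chain}, shows that Eq.~\eqref{res1b} holds for the regularized discords as well.

\textit{General distances} -- The bound \eqref{b1} holds for any contractive $\delta$. In Ref.~\cite{ma} it was shown to be tight for the relative entropy and the Bures distance, using entangled outputs. We now show that it is tight under a mild continuity assumption alone, and that separable outputs suffice.

{\it Result 3 -- Let $\delta$ be contractive and jointly lower semicontinuous. For every $\rho_A$,
\begin{equation}\label{res3}
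\lim_{m\to\infty}D^\delta(\mathcal E_m(\rho_A))=C^\delta(\rho_A).
\end{equation}
For the trace distance $\frac12\|\rho-\sigma\|_1$, the gap at finite $m$ is at most $\epsilon_m=\sqrt{d^3/m}$.}

{\it Proof --} By Eq.~\eqref{b1}, only a lower bound is needed. Let $\omega=\mathcal E_m(\rho_A)$. Any $\chi\in\mathcal C$ has the form $\sum_z\ketbra{v_z}\otimes\chi_z$ for some orthonormal basis $\{\ket{v_z}\}$ of $A'$. We construct a channel that makes $\chi$ incoherent and almost recovers $\rho_A$ from $\omega$.

Let $O_{xz}$ be the off-diagonal part of $V_x^\dagger\ketbra{v_z}V_x$, and let $\eta_x=\max_z\|O_{xz}\|_\infty$. Define a map from $A'$ to $A$ by
\begin{align*}
(1+d\eta_x)\,\Gamma_x(\sigma)={}&V_x^\dagger\sigma V_x+\tr[(\id-V_xV_x^\dagger)\sigma]\,\id/d\\
&+\sum_z\bra{v_z}\sigma\ket{v_z}\,(\eta_x\id-O_{xz}).
\end{align*}
Each term is completely positive and $O_{xz}$ is traceless, so $\Gamma_x$ is a channel. The last term cancels the off-diagonal part of the first when $\sigma=\ketbra{v_z}$. Let $\Gamma$ be the channel that reads $x$, applies $\Gamma_x$ and discards $x$. Then $\Gamma(\chi)\in\mathcal I$.

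Moreover, $\Gamma_x(V_x\rho_AV_x^\dagger)$ is a mixture that contains $\rho_A$ with weight $1/(1+d\eta_x)$. So $\frac12\|\Gamma(\omega)-\rho_A\|_1\le d\,\av\eta_x$. Pairwise independence of the labels gives
\[
\av\|O_{xz}\|_2^2=\sum_{i\ne j}\av|\langle i,k_i|v_z\rangle|^2\;\av|\langle j,k_j|v_z\rangle|^2\le\frac1{m^2}.
\]
There are $dm$ values of $z$, so $\av\eta_x^2\le d/m$ and $d\,\av\eta_x\le\epsilon_m$. By contractivity, $\delta(\omega,\chi)\ge C^\delta(\Gamma(\omega))$. Therefore
\[
D^\delta(\omega)\ge\inf\big\{C^\delta(\rho'):\tfrac12\|\rho'-\rho_A\|_1\le\epsilon_m\big\}.
\]
The states $\rho'$ live in the fixed dimension $d$. There $C^\delta$ is lower semicontinuous, because $\delta$ is and $\mathcal I$ is compact. This gives Eq.~\eqref{res3}. The bound for the trace distance follows from the triangle inequality. Q.E.D.

The result covers the trace, Bures and Hellinger distances, among others. The continuity assumption cannot be removed. The contractive function $\delta(\rho,\sigma)=-\log\tr[P_\rho\sigma]$, with $P_\rho$ the support projector, has $C^\delta(\ketbra+)=1$. But $D^\delta$ vanishes on every separable state, since its support contains a product vector.

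\textit{The role of the blank qubit} -- We return to entropic measures and ask what happens if the system cannot be enlarged. Put $h_N=\log e\sum_{j=2}^N1/j$. The ceilings in part (i) below go back to Refs.~\cite{jrw,piani}, and we prove them for completeness.

{\it Result 4 -- (i) If $\omega_{AB}$ is separable and $A$ has dimension $N\ge2$, then $\Db_{B|A}(\omega)\le h_N$ and $D(\omega)<\log N$, whatever the dimension of $B$. (ii) If $A$ has even dimension, a fixed incoherent operation on $A$ and an incoherent ancilla turns every $\rho_A$, without enlarging $A$, into a separable state on which all the discords in Eq.~\eqref{chain} are at least $C(\rho_A)-1$.}

{\it Proof --} (i) Write $\omega=\sum_k\psi_k\otimes\beta_k$, with distinct pure states $\psi_k$ and $\beta_k\ge0$. For a dephasing $\Pi_A$ in any basis, joint convexity gives
\[
S(\Pi_A\omega)-S(\omega)=S(\omega\|\Pi_A\omega)\le\sum_k\tr[\beta_k]\,S(\Pi_A\psi_k).
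\]
The Haar average of $S(\Pi_A\psi_k)$ over bases is $h_N$ \cite{jrw}. So some basis has $S(\Pi_A\omega)-S(\omega)\le h_N$, which gives the first claim.

For the second, let $\sigma=\id\otimes\omega_B$. Then $\sigma\ge\omega$ and $\sigma/N\in\mathcal C$, so $D(\omega)\le\log N+S(\omega\|\sigma)$. Let $\ket{e_a}$ be the eigenvectors of $\omega$ with eigenvalues $w_a>0$. From $w_a\ketbra{e_a}\le\sigma$ and the concavity of the logarithm,
\[
S(\omega\|\sigma)\le\sum_aw_a\log\big(w_a\bra{e_a}\sigma^{-1}\ket{e_a}\big)\le0,
\]
with the inverse taken on the support. If $S(\omega\|\sigma)<0$ we are done. Otherwise $\sigma\ket{e_a}=w_a\ket{e_a}$ for all $a$, and so
\[
0=\tr[(\sigma-\omega)\omega]=\sum_{k,l}(1-\tr[\psi_k\psi_l])\,\tr[\beta_k\beta_l].
\]
The $\beta_k$ are then mutually orthogonal, and dephasing $B$ in their common eigenbasis leaves $\Pi_A\omega$ unchanged. Hence $D(\omega)\le h_N<\log N$.

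(ii) Split the reference basis so that $A=A_0K$, with $K$ a qubit. Dephase $K$ and swap it with an ancillary qubit $B$ prepared in $\ket0$. Now $K$ is blank, so we can apply $\mathcal E_2$ to $A_0$. The output is separable because $BX$ is classical. By Result 1, it has $\Db^{\,*}_{BX|A}=S(\Phi\rho_A)-S(\Phi_K\rho_A)$. Finally, $\Phi_K\rho_A$ is an equal mixture of two unitary conjugates of $\rho_A$, so $S(\Phi_K\rho_A)\le S(\rho_A)+1$. Q.E.D.

Consider the maximally coherent input, for which $C=\log d$. If the system keeps its dimension, no separable output holds $\log d$ bits of any discord in Eq.~\eqref{chain}, however large the ancilla. One blank qubit is therefore both sufficient and, in general, necessary. Without it, the worst-case loss of asymmetric discord in even dimension lies between $\log d-h_d$ and one bit. The lower value tends to $(1-\gamma)\log e\approx0.61$, with $\gamma$ the Euler constant.

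\textit{Coherence and discord in DQC1} -- In this model a qubit $A$ in the state $\ket+$ controls a unitary $U$ on a maximally mixed $n$-qubit register $R$ \cite{dqc1}. In the eigenbasis of $U$, with eigenphases $\theta_j$, the output is
\[
\omega=2^{-n}\sum_j\ketbra{\theta_j}\otimes\ketbra j,\qquad\ket\theta=\frac{\ket0+e^{\mathrm i\theta}\ket1}{\sqrt2}.
\]
This has the form of Eq.~\eqref{enc}, with phases but no labels. Let $t=|\tr U|/2^n$ and let $H_2$ be the binary entropy. Ref.~\cite{ma} bounds the discord by $\Delta C(\rho_A)=H_2(\frac{1-t}2)$. In fact a definite part of the consumed coherence always ends up as classical correlation.

{\it Result 5 -- With $s=\sqrt{1-t^2}$, every $U$ satisfies
\begin{equation}\label{res5}
\Db(\omega)=\Db_{R|A}(\omega)\le\Delta C(\rho_A)-\log\frac{e^s}{1+s}.
\end{equation}
For each $t$, the bound is approached by a sequence of unitaries with $n\to\infty$ and $|\tr U|/2^n\to t$.}

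The proof, in the Supplemental Material, adapts the argument of Ref.~\cite{jrw} to the equator of the Bloch sphere. The correction is positive whenever any coherence is consumed. At $t=0$ the bound is $2-\log e\approx0.557$. This value, found in Ref.~\cite{datta} for typical unitaries, is thus a ceiling for all traceless ones, although they consume a full bit of coherence. With a second clean qubit, the states \eqref{twelve} convert the whole bit.

\textit{Conclusion} -- We have shown that entanglement is not needed to convert coherence into discord at the optimal rate. One blank qubit and $O(\log d)$ bits of randomness give an exact conversion of every $d$-dimensional state, saturating the entropic forms of all three bounds of Ref.~\cite{ma} with separable outputs. For general lower semicontinuous distances, the same protocol attains the bound in the limit of many blank qubits.

Two questions remain. We do not know whether a separable output of finite dimension can attain Eq.~\eqref{b1} for every input in the Bures or trace distance. Also, Results 1 and 4 place the least dimension of $A'$ that allows a lossless conversion of all inputs into asymmetric discord between $(e^{1-\gamma}-o(1))d\approx1.53d$ and $2d$. Its exact value is open.

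\clearpage
\appendix*
\section{Supplemental Material}

\subsection{Proof of the Lemma}
The method is standard. We compute two even moments and interpolate between them, as is done for Khintchine-type inequalities in Schatten classes (see Ref.~\cite{tj}). Obtaining an entropy bound from the endpoint of an interpolated inequality, as in Result 1, is familiar from uncertainty relations \cite{mu}. Second moments of outcome probabilities were used in Ref.~\cite{dallarno} to bound the accessible information of 2-designs. What the labels add is that the resulting bound is attained exactly, by the reference basis.

Write $G_x=\sum_i\zeta_i(x)G_{ik_i(x)}$.

\emph{The case $p=2$.} The phases remove the cross terms and the labels are uniform. Hence $m\,\av\|G_x\|_2^2=\sum_{i,k}\|G_{ik}\|_2^2$.

\emph{The case $p=4$.} Fix the labels and put $F_i=G_{ik_i}$. By (a) and (b), the average of $\|G_x\|_4^4=\tr[G_xG_x^\dagger G_xG_x^\dagger]$ over the phases is
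\[
\sum_i\|F_i\|_4^4+\sum_{i\ne j}\tr\big[F_iF_i^\dagger F_jF_j^\dagger+F_iF_j^\dagger F_jF_i^\dagger\big].
\]
By H\"older's inequality, each of the two traces is at most $\|F_i\|_4^2\|F_j\|_4^2$. Set $g_{ik}=\|G_{ik}\|_4^2$ and average over the labels. Since they are pairwise independent and $m\ge2$,
\begin{align*}
m\,\av\|G_x\|_4^4&\le\sum_{i,k}g_{ik}^2+\frac2m\sum_{i\ne j}\sum_{k,l}g_{ik}g_{jl}\\
&\le\Big(\sum_{i,k}g_{ik}\Big)^2 .
\end{align*}

\emph{The case $2<p<4$.} Put $a(w)=(1-w)/2+w/4$, and choose $w_0\in(0,1)$ with $a(w_0)=1/p$. Let $c_{ik}=\|G_{ik}\|_p$, normalized so that $\sum c_{ik}^2=1$. We must show that $\lambda=(m\,\av\|G_x\|_p^p)^{1/p}$ is at most one, and may assume $\lambda>0$. Take polar decompositions
\[
G_{ik}=c_{ik}U_{ik}P_{ik}^{1/p},\qquad G_x=\lambda W_xQ_x^{1/p}.
\]
Here $U_{ik}$ and $W_x$ are partial isometries, $P_{ik}$ and $Q_x$ are positive, $\tr P_{ik}=1$, and $m\,\av\,\tr Q_x=1$. With all powers taken on supports, define $G_{ik}(w)=c_{ik}U_{ik}P_{ik}^{a(w)}$ and
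\[
f(w)=m\,\av\,\tr\Big[Q_x^{1-a(w)}W_x^\dagger\sum_i\zeta_iG_{ik_i}(w)\Big].
\]
The function $f$ is entire, it is bounded on the strip $0\le\mathrm{Re}\,w\le1$, and $f(w_0)=\lambda$.

On the two boundary lines $\mathrm{Re}\,a(w)=1/u$, with $u=2$ and $u=4$ respectively. Let $1/u+1/u'=1$. On these lines $\|G_{ik}(w)\|_u=c_{ik}$ and
\[
m\,\av\big\|Q_x^{1-a(w)}W_x^\dagger\big\|_{u'}^{u'}=m\,\av\,\tr Q_x=1 .
\]
H\"older's inequality, applied to the trace and to the measure $m\,\av$, combines with the two cases above to give $|f|\le1$ on both lines. The three-lines theorem then gives $\lambda\le1$. Q.E.D.

\subsection{The Lemma for several encoders}
Consider two encoders with independent flags $x$ and $x'$, which obey Eq.~\eqref{lemma} with constants $m$ and $m'$. Given matrices $G_{ik,i'k'}$, put
\[
H_{ik}(x')=\sum_{i'}\zeta'_{i'}(x')\,G_{ik,\,i'k'_{i'}(x')} .
\]
Then
\begin{align*}
mm'\,\av_{x}\av_{x'}&\Big\|\sum_i\zeta_i(x)H_{ik_i(x)}(x')\Big\|_p^p\\
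&\le m'\,\av_{x'}\Big(\sum_{i,k}\|H_{ik}(x')\|_p^2\Big)^{p/2}\\
&\le\Big(\sum_{i,k}\big(m'\,\av_{x'}\|H_{ik}(x')\|_p^p\big)^{2/p}\Big)^{p/2}\\
&\le\Big(\sum_{i,k,i',k'}\|G_{ik,i'k'}\|_p^2\Big)^{p/2}.
\end{align*}
The first and last steps are Eq.~\eqref{lemma}, and the middle step is Minkowski's inequality in $L^{p/2}$. All three are equalities at $p=2$. By induction, $n$ encoders obey the Lemma with constant $m^n$.

\subsection{A small set of flags}
Number the levels $j=1,\ldots,d$, with $d\ge2$, and choose an odd prime $q$ with $d\le q\le2d$. We use the quadratic phases of Ref.~\cite{wf},
\[
\zeta_j=\exp[2\pi\mathrm i(aj+bj^2)/q],
\]
with $a$ and $b$ uniform in $\mathbb Z_q$. The average in (b) vanishes unless $i+i'\equiv j+j'$ and $i^2+i'^2\equiv j^2+j'^2$ modulo $q$. These imply $ii'\equiv jj'$. The two pairs are then the roots of the same quadratic over $\mathbb Z_q$, which proves (b).

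For $m=2$, draw an independent uniform string $c$ of $\lfloor\log d\rfloor+1$ bits. Let $k_j$ be the inner product modulo two of $c$ with the binary expansion of $j$. Any two distinct nonzero binary vectors are linearly independent, so (a) holds. The flag $x=(a,b,c)$ takes at most $8d^3$ values. For $m=2^r$, use $r$ independent strings.

\subsection{Proof of Result 5}
Dephasing $R$ in the eigenbasis of $U$ does not change $\Pi_A\omega$, so $\Db(\omega)=\Db_{R|A}(\omega)$. Also, $I(A:R)=S(\omega_A)=\Delta C(\rho_A)$. The discord is therefore $\Delta C(\rho_A)-\max_ZI(Z:R)$.

For $t<1$, the Fourier series of $\ln(1+t\cos\phi)$ begins with $\ln\frac{1+s}2+\frac{2t}{1+s}\cos\phi$. It follows, by continuity also at $t=1$, that
\begin{align*}
F(t)&:=\int_0^{2\pi}\frac{d\phi}{2\pi}(1+t\cos\phi)\log(1+t\cos\phi)\\
&=(1-s)\log e+\log\frac{1+s}2 .
\end{align*}
This function increases on $[0,1]$. Measuring $A$ in the basis $\{\ket\phi,\ket{\phi+\pi}\}$ gives
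\begin{align*}
I(Z:R)={}&H_2\Big(\frac{1+t\cos(\phi-\bar\theta)}2\Big)\\
&-2^{-n}\sum_jH_2\Big(\frac{1+\cos(\phi-\theta_j)}2\Big),
\end{align*}
where $\tr U=2^nte^{\mathrm i\bar\theta}$. The average of this expression over $\phi$ is $F(1)-F(t)=\log[e^s/(1+s)]$. Some $\phi$ does at least as well as the average, which proves Eq.~\eqref{res5}.

For sharpness, the case $t=1$ is trivial, so let $t<1$ and $\varrho=(\id+t\sigma_x)/2$. Consider the ensemble of states proportional to $\sqrt\varrho\,\ket\phi$, where $\phi$ has density $1+t\cos\phi$ with respect to $d\phi/2\pi$. This is the equatorial analog of the Scrooge ensemble \cite{jrw}. Its states lie on the equator and average to $\varrho$. After an outcome with POVM element $M$, the density of $\phi$ is proportional to $\bra\phi\sqrt\varrho M\sqrt\varrho\ket\phi$. It therefore has the form $1+t'\cos(\phi-\phi')$ with $0\le t'\le1$. The information gained is the mean of $F(t')-F(t)$ over outcomes, which is at most $F(1)-F(t)$.

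Now choose unitaries whose eigenphase distributions converge weakly to this ensemble as $n\to\infty$. The outcome probabilities and their entropies are jointly continuous in the phase and in the measurement basis, both of which range over compact sets. Hence $I(Z:R)$ converges uniformly over bases, and the discord converges to the right-hand side of Eq.~\eqref{res5}. Q.E.D.

\end{document}
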